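\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks,linkcolor=RoyalBlue,citecolor=RubineRed]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator\SReach{SReach}
\DeclareMathOperator\scol{scol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Strong coloring numbers of grids via four random vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(n,d)$ be the $d$-dimensional grid of side length $n$.
Micek and Ueckerdt proved that $\scol_r(G(n,d))\geq q^{d-1}/(2d)$ whenever $n\geq q$ and $r\geq 4d(q-1)$, by constructing a bramble of large order and small radius.
We give a simpler proof, which uses no brambles and requires only $r\geq 3d(q-1)$.
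It is a union bound over the six paths that join four random vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite, simple, and nonempty, and $[n]$ stands for $\{1,\ldots,n\}$.
Consider a graph $G$ with a linear ordering $\sigma$ of its vertices, and an integer $r\geq0$.
For a vertex $v$, the set $\SReach_r[G,\sigma,v]$ consists of the vertices $u\leq_\sigma v$ that are joined to $v$ by a path with at most $r$ edges whose internal vertices all come after $v$ in $\sigma$.
In particular, it contains $v$.
The \defin{$r$th strong coloring number} $\scol_r(G)$ is the least $k$ for which some ordering $\sigma$ satisfies
\[
    \bigl|\SReach_r[G,\sigma,v]\bigr|\leq k\qquad\text{for all $v\in V(G)$.}
\]
These parameters go back to Kierstead and Yang~\cite{KY03}, and Zhu~\cite{Zhu09} showed that a graph class has bounded expansion exactly when each of them is bounded on the class.

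Fix $d\geq2$.
Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY22} asked how fast $\scol_r$ can grow with $r$ on touching graphs of unit balls in $\mathbb{R}^d$.
Comparing volumes gives the upper bound $\mathcal{O}_d(r^{d-1})$; see~\cite[Section~3]{MU26}.
Micek and Ueckerdt~\cite{MU26} recently answered the question with a matching lower bound for the \defin{grid} $G(n,d)$, the graph on $[n]^d$ whose edges are the pairs of points at Euclidean distance~$1$.
We give a simpler proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
For all positive integers $d,q,n,r$ with $n\geq q$ and $r\geq 3d(q-1)$,
\[
    \scol_r(G(n,d))\geq\scol_r(G(q,d))\geq\left\lceil\frac{q^{d-1}}{2d}\right\rceil.
\]
\end{thm}

The choice $q=\lfloor r/(4d)\rfloor+1$ gives~\cite[Theorem~1]{MU26}, and with it the bound $\scol_r(G(n,d))=\Omega_d(r^{d-1})$ for $n\geq q$.
Theorem~\ref{thm:main} also allows $q=\lfloor r/(3d)\rfloor+1$.

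The proof in~\cite{MU26}, whose construction is credited there to OpenAI's GPT-5.6 Sol, starts by joining all pairs of vertices by short paths of low congestion.
For every small vertex set, it then finds by averaging a connected set of small radius that avoids the given set and covers more than half of the grid.
These connected sets form a bramble, and an argument of Bousquet, Cames van Batenburg, Esperet, Joret, and Micek~\cite[Theorem~6]{BousquetEtAl25} turns the bramble into a bound on $\scol_r$.

We keep the paths and pass from them directly to $\scol_r$.
Any four vertices are joined by six of the paths, and these form three opposite pairs.
Whatever the ordering, in at least two of the pairs the least vertex of one path strongly reaches a vertex of the other.
If the four vertices are random, then opposite paths are independent, and this forces some strong reachability set to be large.

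Several ingredients are borrowed.
The paths, and the count in Lemma~\ref{lem:grid}, are classical in routing on grids; see Leighton~\cite{Leighton92}.
Choosing a set whose least vertex is as late as possible, and following a path until it first drops below its starting vertex, are both steps of the proof in~\cite{BousquetEtAl25}.
Routing a complete graph through $G$ and counting pairs of paths that are forced to interact is Leighton's method for crossing numbers~\cite{Leighton84}; see also Biswal, Lee, and Rao~\cite{BLR10} and Matou\v{s}ek~\cite{Matousek14}.
Our four vertices play the role that $K_5$ plays for crossings.
We are not aware of an earlier appearance of the resulting Lemma~\ref{lem:four}.

\section{Proof}\label{sec:proof}

A \defin{routing} in a graph $G$ assigns to each ordered pair $(x,y)$ of vertices, possibly equal, a path $P(x,y)$ from $x$ to $y$.
It has \defin{length} at most $\ell$ if each of its paths has at most $\ell$ edges.
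It has \defin{congestion} at most $p$ if each vertex of $G$ lies on $P(x,y)$ with probability at most $p$, where $x$ and $y$ are independent uniformly random vertices.

\begin{lemma}\label{lem:four}
If a graph $G$ has a routing of length at most $\ell$ and congestion at most $p$, then
\[
    \scol_{3\ell}(G)\geq\frac{1}{3p}.
\]
\end{lemma}

\begin{proof}
Let $k=\scol_{3\ell}(G)$, and let $\sigma$ be an ordering that attains this value.
Write $\min P$ for the least vertex of a path $P$ in $\sigma$.
Say that $P$ \defin{sees} a path $Q$ if $Q$ contains a vertex of $\SReach_{3\ell}[G,\sigma,\min P]$.
Any three paths $P,Q,R$ of the routing have the following property.
\begin{equation}\label{eq:sees}
    \text{If $R$ meets $P$ and $Q$, and $\min Q\leq_\sigma\min P\leq_\sigma\min R$, then $P$ sees $Q$.}
\end{equation}
Indeed, let $v=\min P$.
If $v=\min Q$, we are done.
Otherwise, follow a path from $v$ to $\min Q$ in the connected graph $P\cup R\cup Q$, which has at most $3\ell$ edges, and stop at the first vertex $u<_\sigma v$.
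Then $u\in\SReach_{3\ell}[G,\sigma,v]$, and $u$ lies on $Q$ because no vertex of $P\cup R$ is smaller than $v$.

Now pick vertices $x_1,x_2,x_3,x_4$ independently and uniformly at random, and put $P_{ij}=P(x_i,x_j)$ for $i<j$.
Group these six paths, which need not be distinct, into the three pairs
\[
    (P_{12},P_{34}),\qquad(P_{13},P_{24}),\qquad(P_{14},P_{23}).
\]
Call a pair \defin{good} if one of its paths sees the other.
Among the six paths, choose $R$ with $\min R$ greatest.
It shares an end with all four paths of the other two pairs, so by~\eqref{eq:sees} both of those pairs are good.
Thus there are always at least two good pairs.

On the other hand, the two paths of a pair are independent.
Once we fix one of them, say $P$, the other contains each of the at most $k$ vertices of $\SReach_{3\ell}[G,\sigma,\min P]$ with probability at most $p$, so $P$ sees it with probability at most $kp$.
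Hence each pair is good with probability at most $2kp$.
Taking the expected number of good pairs, we obtain $2\leq3\cdot2kp$.
\end{proof}

It remains to route the grid.

\begin{lemma}\label{lem:grid}
For all positive integers $q$ and $d$, the grid $G(q,d)$ has a routing of length at most $d(q-1)$ and congestion at most $(dq+2)/(2q^d)$.
\end{lemma}

\begin{proof}
Let $P(x,y)$ start at $x$, move the first coordinate straight to $y_1$, then the second to $y_2$, and so on.
This takes at most $d(q-1)$ steps.

Fix a vertex $z$, and let $x$ and $y$ be independent and uniform.
If $z$ lies on $P(x,y)$, then either $z=x$, which has probability $q^{-d}$, or the path arrives at $z$ by a step in some coordinate $i\in[d]$.
In the latter case,
\begin{itemize}
    \item[(i)] $y_j=z_j$ for all $j<i$, and $x_j=z_j$ for all $j>i$; and
    \item[(ii)] $x_i<z_i\leq y_i$ or $x_i>z_i\geq y_i$.
\end{itemize}
For a fixed $i$, these two events are independent, and (i) has probability $q^{1-d}$.
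Each alternative in (ii) has probability $a(1-a)\leq\frac14$, where $a=(z_i-1)/q$ for the first and $a=(q-z_i)/q$ for the second.
So $z$ lies on $P(x,y)$ with probability at most $q^{-d}+\frac{d}{2}q^{1-d}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds because restricting an ordering of $G(n,d)$ to the subgraph $G(q,d)$ can only shrink the strong reachability sets.
If $dq\leq5$, then $d=1$, $q=1$, or $d=q=2$, and the second inequality says only that $\scol_r(G(q,d))\geq1$.
If $dq\geq6$, then Lemmas~\ref{lem:four} and~\ref{lem:grid} give
\[
    \scol_r(G(q,d))
    \geq\scol_{3d(q-1)}(G(q,d))
    \geq\frac{2q^d}{3dq+6}
    \geq\frac{2q^d}{4dq}
    =\frac{q^{d-1}}{2d},
\]
and we may round up since the left-hand side is an integer.
\end{proof}

\section*{Statement of AI use}
The proof above was found and written up by Claude, an AI system made by Anthropic.

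\end{document}
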